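\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}
\newcommand{\nota}{\medskip\noindent{\bf Notation. }}

\title[Ball cuts and orthomodular spaces]{Ball cuts and non-separable orthomodular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every uncountable cardinal $\kappa$, we construct an orthomodular space which is not a Hilbert space and contains $\kappa$ pairwise orthogonal nonzero vectors. Its maximal orthogonal families have all infinite cardinalities up to $\kappa$. The construction attaches a ball cut to each basis vector and lets the ordering of the invariance groups vary generically. We also prove that, in characteristic different from two, an orthomodular space with an uncountable orthogonal family is a Hilbert space as soon as Parseval's identity holds in some Hausdorff ring topology.
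\end{abstract}

\maketitle

\section*{Introduction}

Orthomodular spaces are the Hermitian spaces over division rings in which the projection theorem holds. They coordinatize the lattices of quantum logic, and their history is told in the surveys \cite{Gross,Holland,KKS}. For a long time, the only known examples of infinite dimension were the Hilbert spaces. Keller \cite{Keller} found the first non-classical one in 1980, over a valued field of infinite rank. Gross and K\"unzi \cite{GK} developed his example into a large class of spaces, and Sol\`er \cite{Soler} proved that an infinite orthonormal sequence can only occur in a Hilbert space.

The spaces of Keller and Gross--K\"unzi are separable. In particular, their orthogonal families are countable. To the best of our knowledge, it has been open since these papers whether a non-classical orthomodular space can contain an uncountable orthogonal family. If it could not, the non-separable Hilbert spaces would be characterized by a purely lattice-theoretic condition. The purpose of this paper is to show that it can. The terminology is fixed in Section \ref{secBack}.

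Our terminology follows the treatment of cuts by Kuhlmann and Nart \cite{KN}. They describe a cut through its invariance group, show that the ball cuts are those whose realization adds an archimedean class, and consider all possible positions of the new class at once. In Keller's space, each basis vector determines a ball cut. The projection theorem holds because the invariance groups form a cofinal chain of type $\N$, and this is what makes the space separable. However, a ball cut is determined in the quotient by its invariance group, so it does not depend on how the archimedean classes inside that group are ordered. We use this freedom to work with all orderings simultaneously.

In Section \ref{secBall}, we attach a space of Keller's kind to every injective sequence in an arbitrary infinite set $A$. This space does not change when finitely many terms of the sequence are permuted.

In Section \ref{secConstr}, we consider the sections of this family of spaces which are invariant under such permutations. The invariant scalars form a field, and the invariant vectors form an orthomodular space over it (Theorem \ref{main}).

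In Section \ref{secFam}, we show that the cardinalities of the maximal orthogonal families of this space are exactly the infinite cardinals $\lambda\le|A|$ (Theorem \ref{sizes}). Thus, orthomodular spaces need not have a well-defined orthogonal dimension. The form can be taken positive definite over an ordered field, and the invariance groups can be arranged in any prescribed total ordering of $A$ (Theorem \ref{valued}).

In Section \ref{secAppl}, we apply these results to the characterization of Hilbert spaces. We also prove that, outside characteristic two, no example of this kind can be obtained from convergent orthogonal expansions, whatever the division ring and its topology (Theorem \ref{parseval}).

Several ingredients come from earlier work. The finite-dimensional facts of Section \ref{secBall} are versions of the arguments with types and residual spaces in \cite{Keller,GK}. Stabilizers of cuts appear as ``topological types'' in \cite{OS}. In the language of set theory, a generic sequence in $A$ collapses $|A|$ to $\aleph_0$. Ozawa \cite{Ozawa} used such a collapse to show that the dimension of a homogeneous $AW^*$-algebra is not unique; his scalars form a ring with many idempotents. We obtain a field by passing to invariants and using the topological zero-one law \cite[Thm. 8.46]{Kechris}.

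The construction works over every base field, and no knowledge of forcing is needed. Apart from standard facts, the only result we use without proof is Sol\`er's theorem, which enters in Theorem \ref{parseval} alone.

\section{Background on cuts and orthomodular spaces}\label{secBack}

\subsection{Cuts and small extensions}

We write $\N=\{1,2,\dots\}$. A \emph{cut} in a totally ordered abelian group $\g$ is a partition $D=(D^L,D^R)$ of $\g$ with $D^L<D^R$. Its \emph{invariance group} is the convex subgroup
$$
H(D)=\{h\in\g\mid D^L+h=D^L\}.
$$
A convex subgroup $H$ determines two cuts: $H^-$ has left set $\{\gamma\mid\gamma<H\}$, and $H^+$ has right set $\{\gamma\mid \gamma>H\}$. Both have invariance group $H$. Their shifts are the \emph{ball cuts} \cite[Sec. 2]{KN}.

\nota Let $\g_0=\{0\}$. For $n\in\N$, let $\g_n=\g_{n-1}\oplus\Z\gamma_n$, ordered so that $\gamma_n>\g_{n-1}$. Let $\g_\infty=\bigcup_n\g_n$.\medskip

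Thus, $\g_n$ is generated over $\g_{n-1}$ by a realization of the ball cut $\g_{n-1}^+$. It is a small extension which increases the rank by one, in the sense of \cite[Sec. 3]{KN}.

\begin{lemma}\label{ball}
For $i\in\N$ and $\gamma\in\g_\infty$, we have $2\gamma+\gamma_i<0$ if and only if $\gamma<\g_{i-1}$.
\end{lemma}

\begin{proof}
The class of $\gamma_i$ is the least positive element of $\g_\infty/\g_{i-1}$. Hence, the class of $2\gamma+\gamma_i$ is negative if the class of $\gamma$ is negative, and it is positive otherwise.
\end{proof}

\subsection{Orthomodular spaces}

Let $K$ be a division ring with an involution $*$. Let $E$ be a left vector space over $K$ with a Hermitian form; that is, $\ip{x,y}$ is linear in $x$ and $\ip{y,x}=\ip{x,y}^*$. The \emph{length} of $x$ is $\ip{x}=\ip{x,x}$. The space is \emph{anisotropic} if $\ip x\ne0$ for all $x\ne0$.

\defn An anisotropic space $E$ is \emph{orthomodular} if
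$$
E=U^\perp\oplus U^{\perp\perp}\qquad\mbox{for every subspace }U\subset E.
$$
It is \emph{classical} if, after multiplying the form by a nonzero scalar and conjugating the involution accordingly, it is a real, complex or quaternionic Hilbert space.\medskip

A subspace $N$ is \emph{$\perp$-closed} if $N=N^{\perp\perp}$. If $E=N\oplus N^\perp$, we denote by $P_N$ the orthogonal projection on $N$. In an anisotropic space, $P_N$ exists whenever $N$ has finite dimension. For a line we have
$$
P_u\,x:=P_{Ku}\,x=\ip{x,u}\ip{u}^{-1}u.
$$

An \emph{orthogonal family} is a family of nonzero, pairwise orthogonal vectors. It is maximal if and only if no nonzero vector is orthogonal to all its members. As is usual for orthomodular lattices, we call $E$ \emph{separable} if all its orthogonal families are countable.

The following result is \emph{Sol\`er's theorem} \cite{Soler}; see also \cite{Holland}.

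\begin{theorem}\label{soler}
An orthomodular space which contains an infinite orthogonal family of vectors of the same length is classical.
\end{theorem}

In Sections \ref{secBall}--\ref{secFam}, all scalars commute and the involution is the identity.

\subsection{Injective sequences}

From now on, we fix an infinite set $A$ of cardinality $\kappa$. Let $\Om$ be the set of all injective mappings $\om\colon\N\to A$. It is closed in $A^\N$, where $A$ is discrete. Hence, $\Om$ is completely metrizable and satisfies Baire's theorem. A property holds for \emph{almost all} $\om$ if it holds outside a meagre set.

\nota A \emph{string} is a finite injective sequence $p=(p(1),\dots,p(m))$ in $A$, and $|p|=m$.
\begin{itemize}
\item $[p]$ is the set of all $\om\in\Om$ which extend $p$. These non-empty sets form a basis of the topology.
\item $\om|m$ is the string $(\om(1),\dots,\om(m))$.
\item $F_n(\om)=\{\om(1),\dots,\om(n)\}$. We define $F_n(p)$ in the same way for $n\le|p|$.
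\item $\Sigma_n$ is the group of permutations of $\N$ fixing all $i>n$, and $\Sigma=\bigcup_n\Sigma_n$.
\end{itemize}

The countable group $\Sigma$ acts on $\Om$ by homeomorphisms, through $\om\sigma=\om\circ\sigma$. Therefore, every comeagre set contains a $\Sigma$-invariant comeagre set.

\begin{lemma}\label{transitive}
If $W\subset\Om$ is open and non-empty, then $\bigcup_{\sigma\in\Sigma}W\sigma$ is open and dense.
\end{lemma}

\begin{proof}
Suppose that $[p]\subset W$, and let $q$ be any string. Choose $\om\in[p]$ whose image contains all entries of $q$. Then $\om\sigma\in[q]$ for some $\sigma\in\Sigma$.
\end{proof}

\section{Ball cuts attached to a diagonal form}\label{secBall}

We fix a field $k$ and independent indeterminates $X_\al$, for $\al\in A$. For $F\subset A$, let
$$
k_F=k(X_\al\mid\al\in F),\qquad V_F=\bigoplus\nolimits_{\al\in F}k_F\,e_\al .
$$
We equip $V_F$ with the symmetric bilinear form for which the $e_\al$ are pairwise orthogonal and $\ip{e_\al}=X_\al$. We regard all $k_F$ as subsets of $k_A$, and all $V_F$ as subsets of $V_A$.

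\subsection{The cut of a vector}

Let $p$ be a string with $|p|=n$, and let $F=F_n(p)$. There is a unique valuation $v_p$ on $k_F$, trivial on $k$, such that $v_p(X_{p(i)})=\gamma_i$ for all $i$. Its value group is $\g_n$.

\begin{lemma}\label{types}
Let $x=\sum_i\xi_ie_{p(i)}$ and $y$ be nonzero vectors of $V_F$.
\begin{enumerate}
\item $v_p\ip{x}=\min_i\{2v_p(\xi_i)+\gamma_i\}$. In particular, $V_F$ is anisotropic.
\item $2v_p\ip{x,y}\ge v_p\ip x+v_p\ip y$.
\item If $x\perp y$, then $\ip x\ne\ip y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\gamma_i$ lie in distinct classes modulo $2\g_n$. Hence, the minimum in (1) is attained at a single index, and (1) follows. We call this index the \emph{type} of $x$. It is determined by $v_p\ip x$ modulo $2\g_n$.

Write $y=\sum_i\eta_ie_{p(i)}$. The terms of $\ip{x,y}=\sum_i\xi_i\eta_iX_{p(i)}$ satisfy
$$
2v_p\left(\xi_i\eta_iX_{p(i)}\right)=(2v_p(\xi_i)+\gamma_i)+(2v_p(\eta_i)+\gamma_i)\ge v_p\ip x+v_p\ip y,
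$$
with equality if and only if $i$ is the type of both $x$ and $y$. This proves (2). If $\ip x=\ip y$, the two types coincide. Then exactly one term of $\ip{x,y}$ has least value, so that $\ip{x,y}\ne0$.
\end{proof}

\defn Let $x$ be a nonzero vector of an anisotropic space over a valued field, with valuation $v$ and value group $\g$. The \emph{cut of $x$} is the cut in $\g$ with left set
$$
\{\gamma\in\g\mid 2\gamma+v\ip x<0\}.
$$

This cut tells which multiples of $x$ have their length in the valuation ring. By Lemma \ref{ball}, the cut of $e_{p(i)}$ is the ball cut $\g_{i-1}^-$, whose invariance group is $\g_{i-1}$.

\subsection{Reduction modulo the invariance group}

Let $F\subset A$ be finite and non-empty, let $\al\notin F$, and put $F'=F\cup\{\al\}$. Enumerate $F'$ by a string $p$ which ends in $\al$, and let $n=|p|$. Composing $v_p$ with the quotient by the invariance group of the cut of $e_\al$, we get a valuation
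$$
\ord\colon k_{F'}^*\longrightarrow\g_n/\g_{n-1}\simeq\Z.
$$
This is the $X_\al$-adic valuation of $k_F(X_\al)$, with residue field $k_F$. \emph{It does not depend on the enumeration of $F$.}

\defn A scalar $\xi\in k_{F'}$ is \emph{integral} if $\ord\xi\ge0$. Its \emph{reduction} $\bar\xi\in k_F$ is its residue. A vector $x=\sum_{\be\in F'}\xi_\be e_\be$ is \emph{integral} if all $\xi_\be$ are integral. Its \emph{reduction} is
$$
\bar x=\sum\nolimits_{\be\in F}\bar\xi_\be\, e_\be\in V_F.
$$
The \emph{reduction} of a subspace $U\subset V_{F'}$ is the subspace $\overline U=\{\bar u\mid u\in U\mbox{ integral}\}$ of $V_F$.\medskip

On integral elements, reduction commutes with sums and products. It also commutes with the form, because $X_\al$ has residue zero.

\begin{proposition}\label{projred}
Let $U\subset V_{F'}$ be a subspace, and let $x\in V_{F'}$ be integral. Then $P_U\,x$ is integral, and its reduction is $P_{\overline U}\,\bar x$.
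\end{proposition}

\begin{proof}
By Lemma \ref{types}(1), for a nonzero vector $z=\sum\zeta_\be e_\be$, the value $\ord\ip z$ is the minimum of $2\ord\zeta_\al+1$ and the numbers $2\ord\zeta_\be$, for $\be\in F$. Hence, $z$ is integral if and only if $\ord\ip z\ge0$.

Let $y=P_U\,x$, so that $\ip{y}=\ip{x,y}$. If $y\ne0$, Lemma \ref{types}(2) gives
$$
2\ord\ip y=2\ord\ip{x,y}\ge\ord\ip x+\ord\ip y.
$$
Thus, $\ord\ip y\ge\ord\ip x\ge0$, and $y$ is integral. Finally, $\bar y\in\overline U$, and $\ip{\bar x-\bar y,\bar u}=0$ for all integral $u\in U$.
\end{proof}

\subsection{Threads}

We extend reduction by sending all non-integral elements, and the symbol $\infty$ itself, to $\infty$. Elements different from $\infty$ are said to be \emph{finite}.

\defn A \emph{scalar thread} along $\om\in\Om$ is a sequence $f=(f_n)_{n\in\N}$, with $f_n\in k_{F_n(\om)}\cup\{\infty\}$, such that $f_n$ is the reduction of $f_{n+1}$ for all $n$, and some $f_n$ is finite. \emph{Vector threads} are defined in the same way, with $V_{F_n(\om)}$ in place of $k_{F_n(\om)}$. We denote the sets of scalar and vector threads by $K_\om$ and $E_\om$.\medskip

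If one term of a thread is finite, then all later terms are finite. If one term is nonzero, then all later terms are nonzero. Any sequence $(f_n)_{n\ge m}$ of finite terms, each being the reduction of the next, extends to a unique thread.

Hence, we may define sums, products and the form on threads by operating on the terms of large index. The result is then given termwise at \emph{every} index at which the operands are finite.

\begin{lemma}\label{fibre}
The set $K_\om$ is a field, and $E_\om$ is an anisotropic space over it. The formula $v_\om(f)=v_{\om|n}(f_n)$, for large $n$, defines a valuation $v_\om\colon K_\om^*\to\g_\infty$. For all $x,y\in E_\om$,
$$
2v_\om\ip{x,y}\ge v_\om\ip x+v_\om\ip y.
$$
\end{lemma}

\begin{proof}
Let $f\ne0$. For large $n$, the term $f_{n+1}$ is a unit for $\ord$, with residue $f_n$. Hence, the inverses $f_n^{-1}$ determine a thread, and $v_{\om|n+1}(f_{n+1})=v_{\om|n}(f_n)$. The other statements follow from Lemma \ref{types}, applied to terms of large index.
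\end{proof}

For $k=\R$, the space $E_\om$ is a variant of Keller's space. It involves only the countably many indices in the image of $\om$.

\begin{lemma}\label{reorder}
Let $\sigma\in\Sigma_n$ and $m\ge n$. Then $F_m(\om\sigma)=F_m(\om)$, and the reduction from level $m+1$ to level $m$ is the same mapping for $\om$ and for $\om\sigma$.
\end{lemma}

\begin{proof}
The permutation $\sigma$ preserves $\{1,\dots,m\}$ and fixes $m+1$. Reduction depends only on the set $F_m(\om)$ and the element $\om(m+1)$.
\end{proof}

Thus, $K_\om$ and $E_\om$ depend only on the $\Sigma$-orbit of $\om$, although $v_\om$ depends on $\om$ itself.

\section{Construction of an orthomodular space}\label{secConstr}

\subsection{Invariant sections}

\mbox{}

\defn An \emph{invariant scalar section} consists of a $\Sigma$-invariant comeagre set $C\subset\Om$, its \emph{domain}, and a thread $f(\om)=(f_n(\om))_{n\in\N}\in K_\om$ for each $\om\in C$. We require, for all $n\in\N$:\medskip

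(S1)\quad The function $\om\mapsto f_n(\om)$ is locally constant on the subspace $C$.\smallskip

(S2)\quad $f_n(\om\sigma)=f_n(\om)$, for all $\om\in C$ and $\sigma\in\Sigma_n$.\medskip

\noindent\emph{Invariant vector sections} are defined in the same way, with $E_\om$ in place of $K_\om$. Two sections are identified if they agree for almost all $\om$. We denote by $K$ the set of invariant scalar sections, and by $E=E(k,A)$ the set of invariant vector sections.\medskip

\begin{lemma}\label{criterion}
Let $f$ be a family of threads on a $\Sigma$-invariant comeagre set $C$. Suppose that, for all $\om\in C$ and $\sigma\in\Sigma$, there are arbitrarily large $m$ such that $f_m$ is constant on a neighbourhood of $\om$ in $C$ and $f_m(\om\sigma)=f_m(\om)$. Then $f$ is an invariant section.
\end{lemma}

\begin{proof}
For $n\le m$, the term $f_n(\om)$ is determined by $f_m(\om)$ and $\om|m$. This gives (S1). Condition (S2) follows from Lemma \ref{reorder}.
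\end{proof}

\begin{lemma}\label{zeroone}
An invariant section which is nonzero at one point of its domain is nonzero at almost all points.
\end{lemma}

\begin{proof}
Let $Z$ be the set of all $\om\in C$ such that $f(\om)\ne0$. A thread is nonzero if and only if its terms of large index are nonzero. Hence, $Z$ is open in $C$ by (S1), and it is $\Sigma$-invariant by (S2). Write $Z=C\cap W$ with $W$ open and non-empty. Then
$$
Z=C\cap\bigcup\nolimits_{\sigma\in\Sigma}W\sigma,
$$
which is comeagre by Lemma \ref{transitive}.
\end{proof}

\begin{proposition}\label{field}
With the pointwise operations, $K$ is a field and $E$ is an anisotropic space over $K$.
\end{proposition}

\begin{proof}
At a given point $\om$, all terms of large index of finitely many sections are finite, and the operations act on them termwise. Hence, Lemma \ref{criterion} shows that sums, products and inner products of invariant sections are invariant sections. The axioms of a commutative ring, of a module and of a symmetric bilinear form hold pointwise. Also, $1\ne0$ by Baire's theorem.

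If $f\in K$ is nonzero, then $f(\om)\ne0$ on a $\Sigma$-invariant comeagre set, by Lemma \ref{zeroone}. On this set, $f(\om)^{-1}$ is an invariant section, again by Lemma \ref{criterion}. Finally, $E$ is anisotropic because all $E_\om$ are anisotropic.
\end{proof}

\noindent{\bf Examples. }Let $F\subset A$ be finite. The sequences $\om$ whose image contains $F$ form an invariant, open and dense set. On this set, any $c\in k_F$ determines an invariant section, whose $n$-th term is $c$ as soon as $F\subset F_n(\om)$. The same holds for $c\in V_F$. In this way,
$$
k_A\subset K,\qquad V_A\subset E.
$$
In particular, $(e_\al)_{\al\in A}$ is an orthogonal family in $E$, with $\ip{e_\al}=X_\al$.

For $B\subset A$ and an integer $j\ge0$, the formula
\begin{equation}\label{powersums}
s^{B,j}_n(\om)=\sum\nolimits_{\al\in B\cap F_n(\om)}X_\al^j\,e_\al
\end{equation}
defines an invariant vector section $s^{B,j}$ with domain $\Om$.

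\nota Let $x\in E$, let $p$ be a string with $|p|\ge n$, and let $c\in V_{F_n(p)}$. We write
$$
x_n\equiv c\ \mbox{ on }p
$$
if $x_n(\om)=c$ for almost all $\om\in[p]$. This remains true if $p$ is extended.

\begin{lemma}\label{local}
Let $x,y\in E$.
\begin{enumerate}
\item If $\om$ lies in the domain of $x$ and $x_n(\om)$ is finite, then $x_n\equiv x_n(\om)$ on $\om|m$, for all large $m$.
\item If $x\ne0$, there are $n$, $p$ and $c\ne0$ such that $x_n\equiv c$ on $p$.
\item If $x\perp y$, and $x_n\equiv c$, $\,y_n\equiv d$ on $p$, then $c\perp d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (S1), and it implies (2). In (3), the $n$-th term of $\ip{x,y}$ is equal both to $0$ and to $\ip{c,d}$ at almost all points of $[p]$. Such points exist by Baire's theorem.
\end{proof}

\subsection{Residual subspaces}\label{subsecRes}

Let $U\subset E$ be an arbitrary $K$-subspace. For a string $p$ and $n\le|p|$, define
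$$
U_n(p)=\left\{c\in V_{F_n(p)}\mid u_n\equiv c\mbox{ on }p,\ \mbox{ for some }u\in U\right\}.
$$
Since $k_{F_n(p)}\subset K$, this is a subspace of the $n$-dimensional space $V_{F_n(p)}$. Clearly, $U_n(p)\subset U_n(q)$ whenever $q$ extends $p$.

\defn A string $p$ is \emph{$n$-stable} if $|p|\ge n$ and $U_n(q)=U_n(p)$ for all extensions $q$ of $p$.\medskip

Extensions of $n$-stable strings are $n$-stable. Since $\dim U_n(q)\le n$, every string has an $n$-stable extension. Therefore, the set
$$
C_U=\{\om\in\Om\mid \mbox{for all }n,\mbox{ some }\om|m\mbox{ is $n$-stable}\}
$$
is a countable intersection of open and dense sets. For $\om\in\Om$, we put
$$
U_n(\om)=\bigcup\nolimits_{m\ge n}U_n(\om|m).
$$
If $p$ is $n$-stable, then $U_n(\om)=U_n(p)$ for all $\om\in[p]$.

\begin{lemma}\label{coherent}
The subspaces $U_n(\om)$ have the following properties.
\begin{enumerate}
\item The function $\om\mapsto U_n(\om)$ is locally constant on $C_U$.
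\item $U_n(\om\sigma)=U_n(\om)$, for all $\om\in\Om$ and $\sigma\in\Sigma_n$.
\item For $\om\in C_U$, the reduction of $U_{n+1}(\om)$ is $U_n(\om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear. For $m\ge n$, the homeomorphism $\sigma$ maps $[\om|m]$ onto $[(\om\sigma)|m]$. Thus, (2) follows from (S2).

For (3), choose $p=\om|m$ which is both $n$-stable and $(n+1)$-stable. Let $c\in U_{n+1}(p)$ be integral, with $u_{n+1}\equiv c$ on $p$ for some $u\in U$. Then $u_n\equiv\bar c$ on $p$, so that $\bar c\in U_n(p)$.

Conversely, suppose that $u_n\equiv c$ on $p$, with $u\in U$. Choose $\om'\in[p]$ in the domain of $u$ such that $u_n(\om')=c$. The vector $c'=u_{n+1}(\om')$ is integral, with reduction $c$. By Lemma \ref{local}(1), we have $u_{n+1}\equiv c'$ on some extension $q$ of $p$. Hence, $c'\in U_{n+1}(q)=U_{n+1}(p)$.
\end{proof}

Note that we have not intersected the domains of the elements of $U$. There may be uncountably many of them, and their intersection may be empty.

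\subsection{The projection theorem}

\begin{theorem}\label{main}
For every field $k$ and every infinite set $A$, the space $E(k,A)$ is orthomodular.
\end{theorem}

\begin{proof}
Let $U\subset E$ be a subspace and let $x\in E$. Choose a $\Sigma$-invariant comeagre set $C$ contained in $C_U$ and in the domain of $x$. For $\om\in C$, and for all $n$ such that $x_n(\om)$ is finite, define
$$
y_n(\om)=P_{U_n(\om)}\,x_n(\om).
$$
By Proposition \ref{projred} and Lemma \ref{coherent}(3), the reduction of $y_{n+1}(\om)$ is $y_n(\om)$. Hence, these vectors determine a thread $y(\om)\in E_\om$. By Lemma \ref{criterion} and Lemma \ref{coherent}(1),(2), we obtain an element $y\in E$.

Let us show that $x-y\in U^\perp$. Take $u\in U$, and take $\om\in C$ in the domain of $u$. For large $n$, the terms $x_n(\om)$ and $u_n(\om)$ are finite, and $u_n(\om)\in U_n(\om)$ by Lemma \ref{local}(1). Therefore,
$$
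\ip{x_n(\om)-y_n(\om),\,u_n(\om)}=0.
$$
This proves that $\ip{x-y,u}=0$.

Let us show that $y\in U^{\perp\perp}$. Take $w\in U^\perp$, and take $\om\in C$ in the domain of $w$. Let $n$ be so large that $x_n(\om)$ and $w_n(\om)$ are finite. Since $y_n(\om)\in U_n(\om)$, there are $u\in U$ and $m\ge n$ such that
$$
u_n\equiv y_n(\om)\quad\mbox{and}\quad w_n\equiv w_n(\om)\quad\mbox{ on }\om|m.
$$
As $u\perp w$, Lemma \ref{local}(3) gives $y_n(\om)\perp w_n(\om)$. This proves that $\ip{y,w}=0$.

Thus, $E=U^\perp+U^{\perp\perp}$. The sum is direct because $E$ is anisotropic.
\end{proof}

\section{Orthogonal families and invariance groups}\label{secFam}

We keep the notation $E=E(k,A)$ and $\kappa=|A|$.

\subsection{Cardinalities of orthogonal families}

\begin{lemma}\label{unequal}
Two nonzero orthogonal vectors of $E$ never have the same length. In particular, $E$ is not classical.
\end{lemma}

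\begin{proof}
Suppose that $x\perp y$ and $\ip x=\ip y$, with $x,y\ne0$. By Lemma \ref{zeroone}, all these conditions hold at almost all $\om$. Then they hold for $x_n(\om)$ and $y_n(\om)$, if $n$ is large. This contradicts Lemma \ref{types}(3).
\end{proof}

\begin{lemma}\label{total}
Let $B\subset A$. If $x\in E$ is orthogonal to $e_\al$ for all $\al\notin B$, and to $s^{B,j}$ for all $j\ge0$, then $x=0$.
\end{lemma}

\begin{proof}
Otherwise, $x_n\equiv c$ on $p$, for some $n$, $p$ and some nonzero $c=\sum_{\al\in F}c_\al e_\al$, where $F=F_n(p)$. By Lemma \ref{local}(3), we have $c_\al=0$ for $\al\in F\setminus B$, and
$$
\sum\nolimits_{\al\in F\cap B}c_\al X_\al^{j+1}=0\quad\mbox{ for all }j\ge0.
$$
The $X_\al$ are distinct and nonzero, so Vandermonde's determinant gives $c=0$.
\end{proof}

\begin{theorem}\label{sizes}
The space $E$ is a non-classical orthomodular space, in which $(e_\al)_{\al\in A}$ is a maximal orthogonal family. It has a maximal orthogonal family of cardinality $\lambda$ if and only if $\aleph_0\le\lambda\le\kappa$.
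\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{main}, Lemma \ref{unequal}, and Lemma \ref{total} with $B=\emptyset$.

Consider any orthogonal family. To each of its members we assign a pair $(n,p)$ as in Lemma \ref{local}(2). By Lemma \ref{local}(3), the members with a given pair yield an orthogonal family in $V_{F_n(p)}$, so there are at most $n$ of them. There are $\kappa$ pairs, so the family has cardinality at most $\kappa$. A finite family is not maximal, because $E$ has infinite dimension.

Conversely, let $\aleph_0\le\lambda\le\kappa$, and choose $B\subset A$ with $|A\setminus B|=\lambda$. The vectors $s^{B,j}$ are orthogonal to all $e_\al$ with $\al\notin B$. By the Gram--Schmidt process, their linear span has an orthogonal basis, which is at most countable. Together with the $e_\al$ for $\al\notin B$, this basis forms an orthogonal family of cardinality $\lambda$. It is maximal by Lemma \ref{total}.
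\end{proof}

\noindent{\bf Caution!} For uncountable $\kappa$, the space $E$ is not separable, but it does have a countable maximal orthogonal family. We do not know whether every non-classical orthomodular space has one.

\subsection{Valuations with a prescribed chain of invariance groups}

Suppose that $v$ is a valuation on $K$, with value group $\g$, such that
\begin{equation}\label{CS}
2v\ip{x,y}\ge v\ip x+v\ip y\qquad\mbox{for all }x,y\in E.
\end{equation}
This is the Cauchy--Schwarz inequality on which the theory in \cite{GK} is based. It implies
\begin{equation}\label{ultra}
v\ip{x+y}\ge\min\{v\ip x,v\ip y\},
\end{equation}
with equality if $v\ip x\ne v\ip y$. The sets $\{x\mid v\ip x>\gamma\}$, for $\gamma\in\g$, are the basic neighbourhoods of zero for the \emph{norm topology} of $E$.

\begin{theorem}\label{valued}
For every total ordering $\prec$ of $A$, there is a valuation $v$ on $K$ which satisfies \eqref{CS} and has the following properties.
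\begin{enumerate}
\item The cut of $e_\al$ is a ball cut $H_\al^-$, and $H_\al\subsetneq H_\be$ if and only if $\al\prec\be$.
\item Every subspace of $E$ which is dense in the norm topology has dimension at least $\kappa$.
\end{enumerate}
Moreover, every ordering of $k$ extends to an ordering of $K$ for which the form of $E$ is positive definite.
\end{theorem}

\begin{proof}
For $\al\prec\be$, let $W_{\al\be}$ be the set of all $\om$ in which both $\al$ and $\be$ occur, with $\al$ before $\be$. Finite intersections of these open sets are non-empty. By Baire's theorem, there is an ultrafilter $\mathcal U$ on $\Om$ which contains all $W_{\al\be}$ and all comeagre sets.

The field $K$ embeds in the ultraproduct of the fields $K_\om$ with respect to $\mathcal U$. Hence, the valuations $v_\om$ induce a valuation $v$ on $K$, whose value group $\g$ lies in the ultrapower of $\g_\infty$. It satisfies \eqref{CS} by Lemma \ref{fibre}.

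If $\al$ occurs in $\om$, let $i(\al,\om)$ be its position, so that $v_\om(X_\al)=\gamma_{i(\al,\om)}$. Define
$$
H_\al=\left\{v(f)\ \middle|\ f\in K^*,\ \left\{\om\mid v_\om(f(\om))\in\g_{i(\al,\om)-1}\right\}\in\mathcal U\right\}.
$$
This is a convex subgroup of $\g$. By Lemma \ref{ball}, applied at each $\om$, an element $\gamma\in\g$ satisfies $2\gamma+v(X_\al)<0$ if and only if $\gamma<0$ and $\gamma\notin H_\al$. Thus, the cut of $e_\al$ is $H_\al^-$. If $\al\prec\be$, then $v(X_\al)\in H_\be\setminus H_\al$, because $W_{\al\be}\in\mathcal U$. Convex subgroups form a chain, so this proves (1).

A dense subspace contains, for each $\al$, a vector $x_\al$ with $v\ip{x_\al-e_\al}>v\ip{e_\al}$. By \eqref{ultra}, we have $v\ip{x_\al}=v(X_\al)$. These values lie in distinct classes modulo $2\g$, since this is so in $\g_\infty$ for almost all $\om$. Hence, the nonzero terms of any linear combination of the $x_\al$ have lengths of distinct values. By \eqref{ultra}, the $x_\al$ are linearly independent. This proves (2).

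Finally, suppose that $k$ is ordered. We order the fields $k_{F_n(\om)}$ recursively, making $X_{\om(n)}$ positive and infinitesimal over the previous field. A unit for $\ord$ has the same sign as its residue. Hence, the signs of the terms of large index define an ordering of $K_\om$, for which $E_\om$ is positive definite. The ultraproduct of these orderings restricts to the required ordering of $K$.
\end{proof}

Thus, for uncountable $\kappa$, the space $E$ is also non-separable in the topological sense. The span of the vectors $s^{A,j}$ is not dense, although its orthogonal complement is zero. Its topological closure is therefore a closed subspace which is not an orthogonal summand. So, orthomodularity and \eqref{CS} do not imply that topologically closed subspaces split, as they do in the spaces of Gross and K\"unzi.

\section{Applications to the characterization of Hilbert spaces}\label{secAppl}

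\subsection{Hilbert lattices}

The $\perp$-closed subspaces of an orthomodular space form a complete, irreducible, atomistic orthomodular lattice with the covering property. Its atoms are the lines \cite{Holland,MM}. We refer to these lattices as \emph{Hilbert lattices}.

\begin{corollary}\label{lattice}
For every uncountable cardinal $\kappa$, there is a Hilbert lattice $L$ with the following properties.
\begin{enumerate}
\item $L$ has maximal orthogonal sets of atoms of every infinite cardinality $\lambda\le\kappa$.
\item $L$ is not isomorphic, as an ortholattice, to the lattice of closed subspaces of a Hilbert space.
\item $L$ has a maximal orthogonal set of $\kappa$ atoms, all of whose permutations extend to automorphisms of $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the lattice of $E(k,A)$, with $|A|=\kappa$. Theorem \ref{sizes} gives (1). In a Hilbert space, all maximal orthogonal families have the same cardinality, so (1) implies (2).

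The construction of $E(k,A)$ uses no structure on the set $A$. Hence, a permutation $\tau$ of $A$ induces an automorphism of $K$ and a semilinear bijection of $E$, such that $\ip{\tau x,\tau y}=\tau\ip{x,y}$ and $\tau e_\al=e_{\tau(\al)}$. This proves (3).
\end{proof}

\subsection{Parseval's identity}

In this subsection, $E$ is an arbitrary orthomodular space over a division ring $K$ with involution.

\defn A \emph{Parseval topology} is a Hausdorff ring topology on $K$ such that
$$
\ip x=\sum\nolimits_{i\in I}\ip{P_{u_i}x},
$$
for all $x\in E$ and all maximal orthogonal families $(u_i)_{i\in I}$. The sum is the limit of the net of finite partial sums.\medskip

Hilbert spaces and Keller's space have Parseval topologies. We do not require inversion or the involution to be continuous.

Suppose that a Parseval topology is given. Let $(u_i)$ be any orthogonal family, and let $N=\{u_i\}^{\perp\perp}$. Extend it to a maximal family and apply the definition to $P_Nx$. We obtain
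\begin{equation}\label{bessel}
\ip{P_N\,x}=\sum\nolimits_i\ip{P_{u_i}x}.
\end{equation}

\begin{lemma}\label{countable}
Suppose that $K$ has a Parseval topology. Let $(u_i)_{i\in I}$ be an orthogonal family, and let $x\in E$. Then $P_{u_i}x\ne0$ for at most countably many $i$.
\end{lemma}

\begin{proof}
Let $b_i=\ip{P_{u_i}x}$, and suppose that $J=\{i\mid b_i\ne0\}$ is uncountable. Choose a neighbourhood $W$ of zero such that $1\notin W\cdot W$. By \eqref{bessel}, every neighbourhood of zero contains all but finitely many $b_j$. Hence, for each $i\in J$, the set
$$
Z_i=\{j\in J\mid b_jb_i^{-1}\notin W\}
$$
is finite. Take a countably infinite subset $J_0\subset J$. Choose $j\in J\setminus\bigcup_{i\in J_0}Z_i$, and then $i\in J_0\setminus Z_j$. We get the contradiction $1=(b_jb_i^{-1})(b_ib_j^{-1})\in W\cdot W$.
\end{proof}

In particular, $E(k,A)$ has no Parseval topology if $A$ is uncountable, because the vector $s^{A,0}$ has projection $e_\al$ on every line $Ke_\al$.

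The next lemma is a form of the Riesz--Fischer theorem.

\begin{lemma}\label{RF}
Suppose that $K$ has a Parseval topology. Let $(x_n)_{n\in\N}$ be an orthogonal family such that the sums $s_n=\ip{x_1}+\cdots+\ip{x_n}$ converge to $s\in K$. Then $H=\{x_n\mid n\in\N\}^{\perp\perp}$ contains a vector of length $s$.
\end{lemma}

\begin{proof}
Let $H_n$ be the span of $x_1,\dots,x_n$. Put
$$
y_n=x_1+\cdots+x_n,\qquad N_n=H_n\cap y_n^\perp.
$$
Then $N_1=0$, and $N_n$ is a hyperplane of $N_{n+1}$. Thus, there is an orthogonal family $(w_n)_{n\in\N}$ such that $w_1,\dots,w_n$ span $N_{n+1}$ for all $n$. Let $N=\{w_n\}^{\perp\perp}\subset H$, and put
$$
z=x_1-P_N\,x_1\in H,\qquad a=\ip{x_1}.
$$

The projection of $x_1$ on $Ky_n$ is $as_n^{-1}y_n$, whose length is $as_n^{-1}a$. Hence, $\ip{P_{N_n}x_1}=a-as_n^{-1}a$. By \eqref{bessel}, these elements converge to $\ip{P_Nx_1}=a-\ip z$. Therefore, $s_n^{-1}$ converges to $a^{-1}\ip za^{-1}$. Passing to the limit in $s_ns_n^{-1}=1$, we see that $z\ne0$.

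Since $z\perp N_n$, we have $P_{H_n}z=\mu_ny_n$ for some $\mu_n\in K$. Projecting on $Kx_1$ shows that $\mu=\mu_n$ does not depend on $n$. Also, $\mu\ne0$, because $z$ is a nonzero vector of $H$. The vector $y=\mu^{-1}z\in H$ satisfies $P_{x_n}y=x_n$ for all $n$. By \eqref{bessel}, its length is $s$.
\end{proof}

\begin{proposition}\label{equal}
Suppose that $K$ has a Parseval topology and its characteristic is not two. Let $(f_\al)_{\al<\aleph_1}$ be an orthogonal family, and let $e\ne0$ be orthogonal to all $f_\al$. Then $\{f_\al\mid\al<\aleph_1\}^{\perp\perp}$ contains a vector of length $\ip e$.
\end{proposition}

\begin{proof}
We construct recursively, for as long as possible, pairwise orthogonal vectors $u_\al$ such that
\begin{equation}\label{recursion}
u_\al\in\left(\{e\}\cup\{f_\be\mid\be\le\al\}\right)^{\perp\perp},\qquad \ip{u_\al}=\ip{f_\al},\qquad\ip{u_\al,e}\ne0.
\end{equation}

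Suppose that the $u_\be$ have been chosen for $\be<\al$. Let
$$
N=\{u_\be\mid\be<\al\}^{\perp\perp},\qquad z=e-P_N\,e.
$$
By \eqref{recursion}, the vector $f_\al$ is orthogonal to $N$ and to $z$. If $z\ne0$, we put $d=z+f_\al$ and define
$$
u_\al=f_\al-2P_d\,f_\al=f_\al-2\ip{f_\al}\ip d^{-1}d.
$$
This is the image of $f_\al$ under a reflection, so it has the same length as $f_\al$. It lies in the plane spanned by $z$ and $f_\al$, which is orthogonal to $N$. Moreover,
$$
\ip{u_\al,e}=\ip{u_\al,z}=-2\ip{f_\al}\ip d^{-1}\ip z\ne0.
$$
Hence, the recursion continues unless $z=0$.

By Lemma \ref{countable}, it cannot run through all $\al<\aleph_1$. Thus, $z=0$ for some countable $\al$; that is, $e\in N$. Write $P_{u_\be}e=t_\be u_\be$, with $t_\be\ne0$. By \eqref{bessel} and \eqref{recursion},
$$
\ip e=\sum\nolimits_{\be<\al}\ip{t_\be u_\be}=\sum\nolimits_{\be<\al}\ip{t_\be f_\be}.
$$
If $\al$ is finite, the vector $\sum_{\be<\al}t_\be f_\be$ has length $\ip e$. Otherwise, we enumerate the vectors $t_\be f_\be$ by $\N$ and apply Lemma \ref{RF}.
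\end{proof}

\begin{theorem}\label{parseval}
Let $E$ be a non-separable orthomodular space over a division ring $K$ with involution, of characteristic different from two. Then $E$ is classical if and only if $K$ has a Parseval topology.
\end{theorem}

\begin{proof}
If $E$ is classical, the usual topology of $K$ is a Parseval topology.

Conversely, take an orthogonal family of cardinality $\aleph_1$. Split it into a single vector $e$ and infinitely many disjoint subfamilies of cardinality $\aleph_1$. By Proposition \ref{equal}, the $\perp$-closed subspace generated by each subfamily contains a vector of length $\ip e$. These subspaces are pairwise orthogonal. Hence, $E$ is classical by Theorem \ref{soler}.
\end{proof}

By Theorem \ref{sizes}, the condition on the topology cannot be omitted. By Theorem \ref{valued}, it cannot be replaced by positive definiteness over an ordered field, nor by the Cauchy--Schwarz inequality for a valuation. We have not determined whether Theorem \ref{parseval} holds in characteristic two.

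\end{document}
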